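\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\renewcommand{\H}{\mathcal H}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\RR}{\mathcal R}
\newcommand{\T}{\mathsf T}
\newcommand{\Om}{\Omega}
\newcommand{\tOm}{\widetilde\Omega}
\newcommand{\pp}{\mathbf p}
\newcommand{\wire}{\mathbf W}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\cc}{\subset\!\subset}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\mres}{\mathbin{\llcorner}}
\newcommand{\weakstar}{\stackrel{*}{\rightharpoonup}}
\newcommand{\shn}{\overset{\H^n}{\subset}}
\newcommand{\one}{{(1)}}
\newcommand{\zero}{{(0)}}

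\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Classical approximation of collapsed soap films]{On the classical approximation of collapsed soap films under spanning conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the capillarity model, a soap film is a set of prescribed volume that spans a wire frame, and limits of such sets may contain collapsed surfaces. Novack approximated every collapsed film by sets of finite perimeter that span in a measure-theoretic sense. We show that the approximating sets can be taken open, bounded by smooth hypersurfaces with normal crossings, and spanning in the topological sense. This proves the conjecture of King--Maggi--Stuvard that generalized minimizers of the problem on open sets minimize the relaxed energy. Under bulk spanning the crossings can be avoided. Under boundary spanning they cannot: we compute the relaxation of the smooth problem, and exhibit a Lavrentiev gap for an unknotted wire in $\R^3$. We also prove that, for solid wires, minimizing sequences lose no volume at infinity.
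\end{abstract}

\maketitle

\section{Introduction}

King--Maggi--Stuvard \cite{KMS1} describe a soap film of volume $v$ hanging from a wire frame $\wire\subset\R^{n+1}$ through the problem
\begin{equation}\label{intro}
\inf\{\H^n(\pa E\setminus\wire):\ E\subset\R^{n+1}\setminus\wire\text{ is open},\ |E|=v,\ \pa E\text{ spans }\wire\}\,.
\end{equation}
Here, as in Harrison--Pugh \cite{HP}, to span means to meet every loop in a given family. Along a minimizing sequence, two sheets of $\pa E$ may collapse onto one surface. One is thus led to a relaxed problem in which collapsed surfaces are allowed and their area is counted twice. It was conjectured in \cite[Remark 1.7]{KMS1} that the limits arising from \eqref{intro} minimize this relaxed energy.

Novack \cite{Nov} proved the corresponding statement for a larger class than the one in \eqref{intro}, namely sets of finite perimeter whose reduced boundary spans in the measure-theoretic sense of Maggi--Novack--Restrepo \cite{MNR1}. His construction does not control the topological boundary of the approximating sets, so it does not produce competitors for \eqref{intro}. We determine how regular the approximating sets can be. In brief:
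\begin{enumerate}[label=(\roman*)]
\item for an arbitrary closed wire, every collapsed film is a limit of spanning open sets whose boundaries are smooth up to normal crossings, and of smooth sets if spanning is imposed on the bulk (Theorem \ref{thm approx});
\item consequently, the conjecture of \cite{KMS1} holds (Theorem \ref{thm equiv});
\item smooth sets with spanning boundary relax to a different energy, the total variation of an equivariant map into a tree (Theorem \ref{thm tree}), and their infimum can be strictly larger, even as $v\to0$ (Theorem \ref{thm gap});
\item for solid wires, the ball at infinity allowed in \cite[Theorem 2.4]{Nov} never occurs (Theorem \ref{thm loss}).
\end{enumerate}

Section \ref{sec statements} reviews the models and states the results. Section \ref{sec prelim} lists the quoted theorems and some elementary lemmas, and Section \ref{sec proofs} contains the proofs.

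\section{Statements}\label{sec statements}

\subsection{Spanning conditions}
Let $n\ge1$, let $\wire\subset\R^{n+1}$ be closed, and let $\Om=\R^{n+1}\setminus\wire$. A {\bf spanning class} is a non-empty family $\C$ of smooth embeddings $\mathbb S^1\to\Om$ that contains every smooth embedding homotopic in $\Om$ to one of its members.

\begin{definition}[Closed spanning sets, \cite{HP,DGM}]\label{def closed}
A relatively closed set $S\subset\Om$ is {\bf $\C$-spanning} if it meets every $\g\in\C$. The infimum of $\H^n(S)$ over such sets is denoted by $\ell=\ell(\wire,\C)$.
\end{definition}

A {\bf tube} is a set $T=\Phi(\mathbb S^1\times B_1^n)$, where $\Phi:\mathbb S^1\times\cl B_1^n\to\Om$ is a smooth embedding with $\Phi(\cdot,0)\in\C$. Its slices are $T[s]=\Phi(\{s\}\times B^n_1)$. We write $A^{(t)}$ for the points of Lebesgue density $t$ of $A$, $\pa^eA$ for the complement of $A^\zero\cup A^\one$, and $A\shn B$ if $\H^n(A\setminus B)=0$.

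\begin{definition}[Borel spanning sets, \cite{MNR1}]\label{def borel}
A Borel set $S$ is {\bf $\C$-spanning} if for every tube $T$, a.e.\ $s\in\mathbb S^1$ and $\H^n$-a.e.\ $x\in T[s]$, there is a Borel set $T_1\subset T$ with
\[
x\in\pa^eT_1\,,\qquad T\cap\pa^eT_1\shn S\cup T[s]\,.
\]
\end{definition}

This is the condition of \cite{MNR1}, written in terms of one element of the partition $\{T_1,T\setminus T_1\}$. It passes to supersets, ignores $\H^n$-null sets, and agrees with Definition \ref{def closed} on relatively closed sets (Theorem \ref{thm MNR}).

\subsection{The capillarity model on open sets}
Let $P(E;\Om)$ be the perimeter of $E$ in $\Om$ and $\pa^*E$ its reduced boundary, and set
\[
\E=\{E\subset\Om:\ E\text{ is open},\ P(E;\Om)<\infty,\ \Om\cap\pa E\shn\pa^*E\}\,.
\]
We say that $E\in\E$ has {\bf normal crossings}, and write $E\in\E_{\rm nc}$, if each point of $\Om\cap\pa E$ is the origin of a $C^\infty$ chart in which
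\[
E=\{y_1y_2\cdots y_k>0\}\qquad\text{for some }1\le k\le n+1\,.
\]
If $k=1$ at every point, then $E$ is {\bf smooth} and we write $E\in\E_{\rm sm}$. Problem \eqref{intro} is
\[
\psi(v)=\inf\{\H^n(\Om\cap\pa E):\ E\in\E,\ |E|=v,\ \Om\cap\pa E\text{ is $\C$-spanning}\}\,.
\]
Replacing $\E$ by $\E_{\rm nc}$ or $\E_{\rm sm}$ defines $\psi_{\rm nc}(v)$ and $\psi_{\rm sm}(v)$. The last of these is the version of the model presented in the introduction of \cite{MNR1}.

The relaxed class $\K$ of \cite{KMS1} consists of the pairs $(K,E)$ such that $K\subset\Om$ is relatively closed and $\H^n$-rectifiable, $E\subset\Om$ is open, and $\Om\cap\cl\pa^*E=\Om\cap\pa E\subset K$. Their energy is
\[
\F_{\rm bd}(K,E)=\H^n(\Om\cap\pa^*E)+2\,\H^n(K\setminus\pa^*E)\,.
\]
A pair $(K,E)\in\K$ with $K$ $\C$-spanning and $|E|=v$ is a {\bf generalized minimizer} if $\F_{\rm bd}(K,E)=\psi(v)$ and some minimizing sequence for $\psi(v)$ satisfies $|E_j\Delta E|\to0$ and
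\[
\H^n\mres(\Om\cap\pa E_j)\weakstar\H^n\mres(\Om\cap\pa^*E)+2\,\H^n\mres(K\setminus\pa^*E)\quad\text{in }\Om\,.
\]
Minimality of such pairs against diffeomorphic images is shown in \cite{KMS1}. In \cite{KMS2,KMS3} further competitors, satisfying regularity or density assumptions, are approximated by one-sided and tubular neighborhoods.

\begin{remark}[On the class $\E$]
In \cite{KMS1}, where $\pa\wire$ is smooth, only the rectifiability of $\pa E$ is written among the requirements. A condition such as $\Om\cap\pa E\shn\pa^*E$ is needed if collapsed surfaces are to cost twice their area. Otherwise, a union of tiny balls accumulating on a spanning surface $S$ would be admissible, with boundary area close to $\H^n(S)$. Dropping the condition can only lower the infimum. Hence the conclusion of Theorem \ref{thm equiv} that generalized minimizers minimize $\F_{\rm bd}$ holds under either reading.
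\end{remark}

\subsection{The measure-theoretic model and previous results}
Let $\K_{\rm B}$ be the class of pairs $(K,E)$ of Borel subsets of $\Om$ such that $E$ has locally finite perimeter in $\Om$ and $\Om\cap\pa^*E\shn K$. Besides $\F_{\rm bd}$, one considers in \cite{MNR1} the bulk energy
\[
\F_{\rm bk}(K,E)=\H^n(\Om\cap\pa^*E)+2\,\H^n(K\cap E^\zero)
\]
and the problems
\begin{align*}
\Psi_{\rm bd}(v)&=\inf\{\F_{\rm bd}(K,E):\ (K,E)\in\K_{\rm B},\ |E|=v,\ K\text{ is $\C$-spanning}\}\,,\\
\Psi_{\rm bk}(v)&=\inf\{\F_{\rm bk}(K,E):\ (K,E)\in\K_{\rm B},\ |E|=v,\ K\cup E^\one\text{ is $\C$-spanning}\}\,.
\end{align*}
Restricting to $K=\Om\cap\pa^*E$ gives the non-collapsed problems $\psi_{\rm bd}(v)$ and $\psi_{\rm bk}(v)$. The results closest to ours are those of \cite{Nov}.
\begin{itemize}
\item {\it Approximation}: admissible pairs are approximated by admissible sets of finite perimeter, so that $\psi_{\rm bd}=\Psi_{\rm bd}$ and $\psi_{\rm bk}=\Psi_{\rm bk}$ \cite[Theorems 2.3, 2.4]{Nov}.
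\item {\it Compactness}: for compact $\wire$, minimizing sequences subconverge to relaxed minimizers, up to a ball that accounts for volume lost at infinity \cite[Theorem 2.4]{Nov}.
\end{itemize}
See \cite{Wel} for an analogous relaxation theorem for wet clusters, and \cite{MNR3} for recent work on wetting. These results give $\Psi_{\rm bd}=\psi_{\rm bd}\le\psi\le\psi_{\rm nc}\le\psi_{\rm sm}$.

\medskip
\begin{center}
{\bf Which of these three inequalities are equalities?}
\end{center}

\subsection{Main results}
The first two always are, as a consequence of the following theorem. We denote by $\RR(K)$ the $\H^n$-rectifiable part of an $\H^n$-finite set $K$.

\begin{theorem}[Classical approximation of collapsed films]\label{thm approx}
Let $\wire$ be closed, let $\C$ be a spanning class with $\ell<\infty$, and let $(K,E)\in\K_{\rm B}$ with $\H^n(K)<\infty$.
\begin{enumerate}[label={\rm(\alph*)}]
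\item If $K$ is $\C$-spanning, there are $E_j\in\E_{\rm nc}$ such that $\pa E_j$ meets every $\g\in\C$, $|E_j\Delta E|\to0$, and
\[
\H^n\mres(\Om\cap\pa E_j)\weakstar\H^n\mres(\Om\cap\pa^*E)+2\,\H^n\mres(\RR(K)\setminus\pa^*E)
\]
with convergence of the total masses. In particular, $\lim_j\H^n(\Om\cap\pa E_j)\le\F_{\rm bd}(K,E)$.
\item If $K\cup E^\one$ is $\C$-spanning, there are $E_j\in\E_{\rm sm}$ such that $E_j$ meets every $\g\in\C$, $|E_j\Delta E|\to0$, and $\limsup_j\H^n(\Om\cap\pa E_j)\le\F_{\rm bk}(K,E)$.
\end{enumerate}
If $0<|E|<|\Om|$, then in both cases one can also require $|E_j|=|E|$.
\end{theorem}

\begin{theorem}[Equivalence of the classical and relaxed problems]\label{thm equiv}
If $\wire$ is closed, $\ell<\infty$ and $0<v<|\Om|$, then $\psi_{\rm nc}(v)=\psi(v)=\Psi_{\rm bd}(v)$ and
\[
\Psi_{\rm bk}(v)=\inf\{\H^n(\Om\cap\pa E):\ E\in\E_{\rm sm},\ |E|=v,\ \Om\cap\cl E\text{ is $\C$-spanning}\}\,.
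\]
A pair of finite energy in $\K$ is a generalized minimizer if and only if it minimizes $\F_{\rm bd}$ among the $\C$-spanning pairs of volume $v$ in $\K$, or equivalently in $\K_{\rm B}$.
\end{theorem}

We turn to the third inequality. Suppose that $\Om$ is connected, and let $\pp:\tOm\to\Om$ be its universal cover, with the lifted metric and deck group $G$. Let $G_\C\subset G$ be the union of the conjugacy classes represented by loops of $\C$.

\begin{definition}[Layered films]
A {\bf $\C$-tree} is a countable simplicial tree $\T$ with the following structure. Its vertices are colored wet or dry, each edge having one endpoint of each color; $G$ acts by color-preserving automorphisms; and no element of $G_\C$ fixes a vertex. A {\bf layered film} is a measurable $G$-equivariant map $u$, defined a.e., from $\tOm$ to the vertices of some $\C$-tree. Its liquid region is $E_u=\pp(\{u\text{ is wet}\})$. For an edge $e$, let $H_e$ be the set of vertices on the same side of $e$ as its wet endpoint, and let $A_e=u^{-1}(H_e)$. The $G$-invariant measure $\sum_e|D1_{A_e}|$ is the lift of a measure $\mu_u$ on $\Om$, and we require $\mu_u(\Om)<\infty$.
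\end{definition}

Thus $\mu_u$ counts an interface as many times as the distance in $\T$ between the values of $u$ on its two sides.

\begin{theorem}[Relaxation of the smooth problem]\label{thm tree}
Let $n\ge2$, let $\Om$ be connected, and let $E\subset\Om$ be a Borel set with $0<|E|<|\Om|$. Then, with $\min\varnothing=\infty$,
\begin{multline}\label{tree formula}
\inf\Big\{\liminf_{j\to\infty}\H^n(\Om\cap\pa E_j):\ E_j\in\E_{\rm sm},\ \Om\cap\pa E_j\text{ is $\C$-spanning},\ |E_j\Delta E|\to0\Big\}\\
=\min\{\mu_u(\Om):\ u\text{ is a layered film},\ |E_u\Delta E|=0\}\,.
\end{multline}
The infimum is unchanged if one requires $|E_j|=|E|$. Hence, for $0<v<|\Om|$, we have $\psi_{\rm sm}(v)=\inf\{\mu_u(\Om):|E_u|=v\}$.
\end{theorem}

Let $\ell_{\rm or}\ge\ell$ be the infimum of the areas of $\C$-spanning sets that are relatively closed, smooth, orientable hypersurfaces without boundary in $\Om$.

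\begin{theorem}[Lavrentiev gap]\label{thm gap}\
\begin{enumerate}[label={\rm(\alph*)}]
\item If $n\ge2$, $\Om$ is connected, $\pi_1(\Om)\cong\mathbb Z$ and $\ell<\infty$, then $\psi_{\rm sm}(v)\ge2\ell_{\rm or}$ for all $v$, and $\psi_{\rm sm}(v)\to2\ell_{\rm or}$ as $v\to0^+$.
\item For every $\delta>0$ there is a smooth unknotted solid torus $\wire\subset\R^3$ such that, if $\C$ consists of the loops with linking number $\pm1$, then $\ell_{\rm or}<\infty$ and
\[
\Psi_{\rm bd}(v)\le\delta+(36\pi v^2)^{1/3}\,,\qquad\psi_{\rm sm}(v)\ge8\qquad\forall v>0\,.
\]
\item If $\wire\subset\R^3$ is a closed tubular neighborhood of a trefoil knot and $\C$ consists of all non-contractible embedded loops, then $\ell<\infty$, but no smooth set has $\C$-spanning boundary.
\end{enumerate}
\end{theorem}

So $\E_{\rm nc}$ cannot be replaced by $\E_{\rm sm}$ in Theorem \ref{thm approx}(a). Our last result confirms, for solid wires, the expectation expressed in \cite[Remark 2.5]{Nov}.

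\begin{theorem}[No loss of volume]\label{thm loss}
Let $\wire$ be compact, $\ell<\infty$ and $v>0$, and let $\{E_j\}_j$ be a minimizing sequence for $\psi_{\rm bk}(v)$, $\psi_{\rm bd}(v)$ or $\psi(v)$. In the last two cases, assume that $\wire$ is a union of closed balls of positive radii. Then a subsequence converges in $L^1(\R^{n+1})$ to a set $E$ which is part of a minimizer $(K,E)$ of the corresponding relaxed problem.
\end{theorem}

\begin{remark}
The assumption on $\wire$ holds for the closure of a bounded $C^2$ open set, and for the closed $\delta$-neighborhood of any compact set. We do not know whether it can be dropped. For the bulk problem, absence of volume loss goes back to \cite[Appendix B]{MNR1}, as does the idea of bringing the lost ball into contact with the film. We include a short proof of that case which uses no regularity of $\wire$.
\end{remark}

\section{Notation and Preliminaries}\label{sec prelim}

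\subsection{Notation}
Balls $B_r(x)$ are open, and $I(w)$ is the perimeter of a ball of volume $w$. Standard facts on rectifiable sets, sets of finite perimeter and varifolds are taken from \cite{AFP,Mag,Simon}. If $\ell<\infty$, then no loop of $\C$ is contractible, since otherwise a closed spanning set would contain a component of $\Om$. Therefore
\begin{equation}\label{convex}
\text{if $O\cc\Om$ is open and convex and $\g\in\C$ misses $\pa O$, then $\g$ misses $O$.}
\end{equation}

\subsection{Preliminaries}
We quote two results. The second is used only for Theorem \ref{thm loss}.

\begin{theorem}[{\cite[Theorem A.1, Lemma 2.2, Theorem 6.1]{MNR1}}]\label{thm MNR}
Let $\wire$ be any closed set and $\C$ a spanning class for it.
\begin{enumerate}[label={\rm(\alph*)}]
\item Definitions \ref{def closed} and \ref{def borel} agree on relatively closed subsets of $\Om$.
\item If $S\subset\Om$ is Borel, $\H^n$-finite and $\C$-spanning, then $\RR(S)$ is $\C$-spanning.
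\item If $\ell<\infty$, then $\ell\le\H^n(S)$ for every Borel $\C$-spanning set $S\subset\Om$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.4 and its proof]{Nov}, \cite[Theorem 6.2]{MNR1}}]\label{thm Nov}
Let $\wire$ be compact, $\ell<\infty$, $\star\in\{{\rm bd},{\rm bk}\}$, and let $\{E_j\}_j$ be a minimizing sequence for $\psi_\star(v)$. Along a subsequence, $E_j\to E$ locally in $\R^{n+1}$, where $E$ is bounded, and there is $K$ such that $(K,E)\in\K_{\rm B}$ satisfies the spanning condition of $\Psi_\star$ and
\begin{equation}\label{splitting}
\Psi_\star(v)=\F_\star(K,E)+I(v-|E|)\,.
\end{equation}
If $\star={\rm bd}$, then $K$ is $\H^n$-rectifiable, and the varifold $V$ with multiplicity $1$ on $\Om\cap\pa^*E$ and $2$ on $K\setminus\pa^*E$ has bounded support and bounded mean curvature in $\Om$.
\end{theorem}

The first of our lemmas replaces a bulk spanning set by an $\H^n$-finite one.

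\begin{lemma}\label{lem bulk}
If $(K,E)\in\K_{\rm B}$, and both $K\cup E^\one$ and $S_0$ are $\C$-spanning, then so is $K\cup(S_0\cap E^\one)$.
\end{lemma}

\begin{proof}
Fix a tube $T$. By Federer's theorem, $T\cap\pa^eE$ is $\H^n$-finite and $\H^n$-contained in $K$. So for a.e.\ $s$, $\H^n$-a.e.\ $x\in T[s]$ lies in $E^\zero\cup E^\one$.

If $x\in E^\zero$, take $T_1$ from Definition \ref{def borel} for $K\cup E^\one$. The set $T_1\setminus E$ has the same upper and lower densities as $T_1$ on $E^\zero$, and density zero on $E^\one$. Hence $x\in\pa^e(T_1\setminus E)$ and $T\cap\pa^e(T_1\setminus E)\shn K\cup T[s]$. If $x\in E^\one$, take $T_1$ for $S_0$. In the same way, $x\in\pa^e(T_1\cap E)$ and $T\cap\pa^e(T_1\cap E)\shn K\cup(S_0\cap E^\one)\cup T[s]$.
\end{proof}

\begin{lemma}\label{lem deform}
Let $\Sigma$ be relatively closed and $\C$-spanning. Let $f_k$ be diffeomorphisms of $\Om$ which are homotopic to the identity and equal to it outside a fixed compact set $Q\subset\Om$. If $f_k\to\Pi$ uniformly on $\Sigma$, then $\Pi(\Sigma)$ meets every $\g\in\C$.
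\end{lemma}

\begin{proof}
Since $f_k^{-1}\circ\g\in\C$, there is $z_k\in\Sigma$ with $f_k(z_k)\in\g$. These points lie in the compact set $\Sigma\cap(Q\cup\g)$, and any limit point $z$ satisfies $\Pi(z)\in\g$.
\end{proof}

\begin{lemma}\label{lem cover}
Let $X\subset\Om$ be relatively closed and $\H^n$-finite, and let $\e>0$. Then $X$ is covered by at most countably many balls $B_{s_k}(z_k)$ with $s_k\le1$ and $\sum_ks_k^n\le C(n)(\H^n(X)+\e)$, whose doubles are compactly contained in $\Om$ and form a locally finite family in $\Om$.
\end{lemma}

\begin{proof}
Write $\Om$ as a locally finite union of closed cubes $Q_m$, $m\ge1$, with overlap bounded by $C(n)$. By compactness and the definition of $\H^n$, the set $X\cap Q_m$ is covered by finitely many balls centered in $Q_m$, with radii as small as we wish and $\sum s_k^n\le C(n)(\H^n(X\cap Q_m)+2^{-m}\e)$. Take all these balls, with the radii tending to zero fast enough as $m\to\infty$.
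\end{proof}

The last lemma is the usual smooth approximation of sets. We recall the proof because it is used again for Theorem \ref{thm tree}.

\begin{lemma}\label{lem smooth}
Let $F\subset\Om$ have finite perimeter in $\Om$, and let $\Sigma$ be a relatively closed subset of $\Om$, possibly empty, contained in the interior of $F$. For each $\e>0$ there is $F'\in\E_{\rm sm}$ with $\Sigma\subset F'$, $|F'\Delta F|\le\e$ and $\H^n(\Om\cap\pa F')\le P(F;\Om)+\e$.
\end{lemma}

\begin{proof}
Let $\{\phi_k\}\subset C_c^\infty(\Om)$ be a locally finite partition of unity, and let $\rho_k$ be mollifiers of small radii. Set $Mf=\sum_k\phi_k\,(\rho_k*f)$. Since $\sum_k\nabla\phi_k=0$,
\begin{equation}\label{grad M}
\nabla Mf=\sum_k\phi_k\,(\rho_k*Df)+\sum_k(\rho_k*f-f)\,\nabla\phi_k\,.
\end{equation}
Given a small $\delta>0$, we can therefore choose the radii so that $\zeta=M1_F$ equals $1$ on $\Sigma$, $\int_\Om|\zeta-1_F|\le\delta$, and $\int_\Om|\nabla\zeta|\le P(F;\Om)+\delta$. The coarea formula and Sard's theorem give a regular value $t\in(\sqrt\delta,1-\sqrt\delta)$ with
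\begin{equation}\label{level}
\H^n(\{\zeta=t\})\le\frac1{1-2\sqrt\delta}\int_\Om|\nabla\zeta|\,,\qquad|\{\zeta>t\}\Delta F|\le\sqrt\delta\,.
\end{equation}
Take $F'=\{\zeta>t\}$.
\end{proof}

\section{Proofs of the Main Theorems}\label{sec proofs}

\subsection{Proof of Theorem \ref{thm approx}}
Most of a rectifiable spanning set lies in finitely many thin slabs. The difficulty is the remainder, which has small area but may be dense. The key observation is that the slabs can be added to the wire frame. Theorem \ref{thm MNR}(c) for the enlarged wire then replaces the remainder by a {\it closed} set of small area, and such a set can be enclosed in a locally finite family of small spheres.

Fix $\e\in(0,1/8)$. Given a ball $B_r(x)$ and a unit vector $\nu$, write points as $x+r(y+t\nu)$ with $y\perp\nu$, and define a slab and a family of disks by
\[
Z=\{|y|\le1-4\e,\ |t|\le\e\}\,,\qquad D(h)=\{|y|\le1-3\e,\ t=h\}\quad(|h|\le\e)\,.
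\]

\begin{proposition}\label{prop key}
Let $\ell<\infty$, and let $R\subset\Om$ be Borel and $\C$-spanning. Let $Z_i$ and $D_i(\cdot)$ be associated with finitely many disjoint balls $B_{r_i}(x_i)\cc\Om$ and unit vectors $\nu_i$. For any $h_i\in[-\e,\e]$ there is a relatively closed set $N\subset\Om$ such that $N\cup\bigcup_iD_i(h_i)$ is $\C$-spanning and
\[
\H^n(N)\le C(n)\Big(\H^n\Big(R\setminus\bigcup_iZ_i\Big)+\e\Big)\,.
\]
\end{proposition}

\begin{proof}
Let $\wire'=\wire\cup\bigcup_iZ_i$, let $\Om'$ be its complement, and let $\C'=\{\g\in\C:\g\subset\Om'\}$. We first find a set $S$, relatively closed in $\Om'$, which meets every loop of $\C'$ and satisfies
\[
\H^n(S)\le\H^n(R\cap\Om')+\e\,.
\]
If $\C'$ is empty, take $S=\varnothing$. Otherwise $\C'$ is a spanning class for $\wire'$, and $\ell(\wire',\C')\le\ell<\infty$. Every tube for $(\wire',\C')$ is a tube for $(\wire,\C)$ contained in $\Om'$, so $R\cap\Om'$ is $\C'$-spanning. By Theorem \ref{thm MNR}(c), $\ell(\wire',\C')\le\H^n(R\cap\Om')$, and $S$ exists. The set $\Sigma=S\cup\bigcup_iZ_i$ is then relatively closed in $\Om$ and $\C$-spanning.

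Next we flatten the slabs. Let $\chi$ be a smooth cutoff with $\chi=1$ for $|y|\le1-3\e$, $\chi=0$ for $|y|\ge1-2\e$, and $|\nabla\chi|\le2/\e$. Let $g_i$ be smooth, with $0\le g_i'\le5$, $g_i=h_i$ on $[-2\e,2\e]$, and $g_i(t)=t$ for $|t|\ge3\e$. In the coordinates of the $i$-th ball put
\[
\Pi(y,t)=\big(y,\ t+\chi(y)(g_i(t)-t)\big)\,,
\]
and let $\Pi$ be the identity outside the balls. This map moves only points of the cylinders $\{|y|\le1-2\e,\,|t|\le3\e\}$, which lie inside the balls and are mapped into themselves. Since $|g_i(t)-t|\le6\e$, its Lipschitz constant is bounded by an absolute constant. For $0\le s<1$ the map $(1-s)\,{\rm id}+s\Pi$ is a diffeomorphism, so $\Pi(\Sigma)$ meets every $\g\in\C$ by Lemma \ref{lem deform}.

The open set $U_i=\{|y|<1-3\e,\,|t|<2\e\}$ contains $Z_i$ and is mapped into $D_i(h_i)$. Thus $\Sigma\setminus\bigcup_iU_i$ is a subset of $S$ that is relatively closed in $\Om$, and its image $N$ under the proper map $\Pi:\Om\to\Om$ has the required properties.
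\end{proof}

\begin{proof}[Proof of Theorem \ref{thm approx}]
After a reduction, we choose the slabs in step one and the small spheres in step two. Steps three and four treat boundary and bulk spanning, and step five restores the volume.

\medskip
\noindent{\it Step zero}: In case (a), let $R=\RR(K)$. In case (b), let $R=\RR(K\cup(S_0\cap E^\one))$, where $S_0$ is a closed $\C$-spanning set of finite area. By Theorem \ref{thm MNR} and Lemma \ref{lem bulk},
\begin{equation}\label{R}
R\text{ is $\H^n$-rectifiable, $\H^n$-finite and $\C$-spanning, and }\ \Om\cap\pa^*E\shn R\,.
\end{equation}
Up to a null set, $R$ is the disjoint union of $R_*=R\cap\pa^*E$, $R_0=R\cap E^\zero$ and $R_1=R\cap E^\one$. In (a) we have to produce the limit measure $\H^n\mres R_*+2\,\H^n\mres(R_0\cup R_1)$. In (b) it suffices to obtain the upper bound $\H^n(R_*)+2\,\H^n(R_0)$. From now on only \eqref{R} is used, and $C$ denotes constants depending on $n$ and $\H^n(R)$.

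\medskip
\noindent{\it Step one}: Let $\tau\in\{*,0,1\}$. At $\H^n$-a.e.\ $x\in R_\tau$, the set $R_\tau$ has an approximate tangent plane $\nu^\perp$ and $R\setminus R_\tau$ has zero $n$-dimensional density. If $\tau=*$, we take $\nu$ to be the outer normal of $E$. Put $H=\{t<0\}$, $\varnothing$ or $\R^{n+1}$ according as $\tau=*$, $0$ or $1$. For all small $r$, the ball $B=\cl B_r(x)$ lies in $\Om$ and satisfies
\begin{gather*}
|\H^n(R_\tau\cap B)-\omega_nr^n|\le\e\,\omega_nr^n\,,\qquad\H^n\big((R\cap B)\setminus(R_\tau\cap Z)\big)\le C\e r^n\,,\\
|(E\Delta H)\cap B|\le\e^2r^{n+1}\,.
\end{gather*}
By the Vitali--Besicovitch theorem, finitely many disjoint such balls $\cl B_{r_i}(x_i)$, with $r_i\le\e$, cover $R$ up to a set of measure at most $\e$. Let $J_\tau=\{i:x_i\in R_\tau\}$. Then
\begin{equation}\label{vitali}
\sum_ir_i^n\le C\,,\qquad\H^n\Big(R\setminus\bigcup_iZ_i\Big)\le C\e\,,
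\end{equation}
and, for every bounded uniformly continuous $\varphi$,
\begin{equation}\label{riemann}
\sum_{i\in J_\tau}\omega_nr_i^n\,\varphi(x_i)\to\int_{R_\tau}\varphi\,d\H^n\qquad\text{as }\e\to0\,.
\end{equation}
In the $i$-th ball consider the ellipsoid $L_i=\{|y|^2+t^2/\e<\lambda_i\}$, where $\lambda_i\in[1-\e,1]$ is free for the moment. Since $(1-3\e)^2+\e<1-\e$, it contains all the disks $D_i(h)$. Comparing this convex set with its equatorial disk and its circumscribed cylinder gives
\begin{equation}\label{lens}
|L_i|\le C\sqrt\e\,r_i^{n+1}\,,\qquad|\H^n(\pa L_i)-2\omega_nr_i^n|\le C\sqrt\e\,r_i^n\,.
\end{equation}

\medskip
\noindent{\it Step two}: By Lemma \ref{lem smooth}, there is $F\in\E_{\rm sm}$ with
\begin{equation}\label{F}
|F\Delta E|\le\e\,,\qquad|F\Delta E|\le\e^2r_i^{n+1}\quad\forall i\,,\qquad\H^n(\Om\cap\pa F)\le P(E;\Om)+\e\,.
\end{equation}
Then $|(F\Delta H_i)\cap B_{r_i}(x_i)|\le2\e^2r_i^{n+1}$. By Fubini's theorem there are $h_i^-\in(-\e,0)$ and $h_i^+\in(0,\e)$ with
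\begin{align*}
\H^n(D_i(h_i^-)\setminus F)&\le2\e r_i^n\qquad\text{for }i\in J_*\cup J_1\,,\\
\H^n(D_i(h_i^+)\cap\cl F)&\le2\e r_i^n\qquad\text{for }i\in J_*\,.
\end{align*}
Set the remaining heights $h_i^\pm$ equal to zero. Two applications of Proposition \ref{prop key}, together with \eqref{vitali}, give relatively closed $\C$-spanning sets
\[
\Sigma^\pm=N^\pm\cup\bigcup_iD_i(h_i^\pm)\,,\qquad\H^n(N^\pm)\le C\e\,.
\]
The set
\[
X=N^+\cup N^-\cup\bigcup_{i\in J_*\cup J_1}\big(D_i(h_i^-)\setminus F\big)\cup\bigcup_{i\in J_*}\big(D_i(h_i^+)\cap\cl F\big)
\]
is relatively closed in $\Om$, and $\H^n(X)\le C\e$. Cover it as in Lemma \ref{lem cover}, and let $B_k'=B_{s_k'}(z_k)$, where $s_k'\in[s_k,2s_k]$ is also free. Then
\begin{equation}\label{small balls}
X\subset\bigcup_kB_k'\,,\qquad\sum_k\big(|B_k'|+\H^n(\pa B_k')\big)\le C\e\,.
\end{equation}

\medskip
\noindent{\it Step three}: We prove (a) without the volume constraint. Let $O_0=F$, and let $O_1,O_2,\dots$ enumerate the ellipsoids $L_i$, $i\in J_0\cup J_1$, and the balls $B_k'$. This family is locally finite in $\Om$.

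We choose the free parameters one at a time, so that at each point of $\Om$ the hypersurfaces $\pa O_m$ through it have linearly independent normals. Suppose that this holds for $O_0,\dots,O_{m-1}$. The intersections in $\Om$ of their boundaries form finitely many smooth submanifolds. The set $O_m$ is a sublevel set of a quadratic function, and by Sard's theorem almost every level is a regular value of its restrictions to all these submanifolds. We choose such a level.

As in \cite{Nov}, we retain all the boundaries by taking a symmetric difference. Let $E_\e$ be the set of points of $\Om\setminus\bigcup_m\pa O_m$ that belong to an odd number of the sets $O_m$. It is open. Near a point lying on exactly $k\ge1$ of the hypersurfaces, their defining functions are part of a coordinate system, and after a change of sign $E_\e=\{y_1\cdots y_k>0\}$. Thus $E_\e\in\E_{\rm nc}$ and
\[
\Om\cap\pa E_\e=\Om\cap\bigcup_m\pa O_m\,,\qquad\H^n\mres(\Om\cap\pa E_\e)=\sum_m\H^n\mres(\Om\cap\pa O_m)\,.
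\]
Let $\e\to0$. By \eqref{F} and lower semicontinuity of the perimeter, the term $m=0$ converges to $\H^n\mres R_*$. By \eqref{vitali}--\eqref{lens}, the ellipsoids contribute $2\,\H^n\mres(R_0\cup R_1)$ in the limit, and by \eqref{small balls} the spheres contribute nothing. In each case the total masses converge as well. Moreover $|E_\e\Delta E|\le C\sqrt\e$.

Suppose that some $\g\in\C$ misses $\pa E_\e$. By \eqref{convex}, it misses $O_m$ for all $m\ge1$. Hence it misses $X$ and the disks $D_i(h_i^\pm)$ with $i\in J_0\cup J_1$. It also misses $\pa F$, so either $\g\subset F$ or $\g\cap F=\varnothing$. In the first case $\g\cap D_i(h_i^+)\subset X$ for $i\in J_*$, so $\g$ misses $\Sigma^+$. In the second case $\g\cap D_i(h_i^-)\subset X$ for $i\in J_*$, so $\g$ misses $\Sigma^-$. Both are impossible.

\medskip
\noindent{\it Step four}: We prove (b) without the volume constraint. The open set
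\[
F_\e=F\cup\bigcup_{i\in J_0}L_i\cup\bigcup_kB_k'
\]
contains $\Sigma^-$. By \eqref{vitali}--\eqref{small balls} and subadditivity of the perimeter,
\[
|F_\e\Delta E|\le C\sqrt\e\,,\qquad\limsup_{\e\to0}P(F_\e;\Om)\le\H^n(R_*)+2\,\H^n(R_0)\,.
\]
Lemma \ref{lem smooth} replaces $F_\e$ by a smooth set which satisfies the same estimates and still contains $\Sigma^-$. It therefore meets every $\g\in\C$.

\medskip
\noindent{\it Step five}: Let $0<|E|<|\Om|$, and let $\{E_j\}_j$ be the sequence constructed so far. If $P(E;\Om)>0$, choose $Y\in C_c^\infty(\Om;\R^{n+1})$ with $\int_E\operatorname{div}Y\ne0$, and let $f_t$ be its flow. The continuous functions $t\mapsto|f_t(E_j)|$ converge locally uniformly to $t\mapsto|f_t(E)|$, whose derivative at $0$ is not zero. So there are $t_j\to0$ with $|f_{t_j}(E_j)|=|E|$ for large $j$. The sets $f_{t_j}(E_j)$ retain all the other properties of $E_j$.

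If $P(E;\Om)=0$, then up to a null set $E$ is the union of some, but not all, of the components of $\Om$. Take balls $B,B'$ with fixed centers and equal small radii, compactly contained in a component of each kind. The pair $(R\cup\pa B\cup\pa B',\,E\Delta(B\cup B'))$ satisfies \eqref{R}, and has volume $|E|$ and positive perimeter. Apply the previous case to it, let the radii tend to zero, and take a diagonal sequence.
\end{proof}

\subsection{Proof of Theorem \ref{thm equiv}}
\begin{proof}
By Theorem \ref{thm MNR}(a), a competitor for $\psi(v)$ is a competitor for $\psi_{\rm bd}(v)$ with the same energy. Together with Theorem \ref{thm approx}(a), this gives
\[
\Psi_{\rm bd}(v)\le\psi_{\rm bd}(v)\le\psi(v)\le\psi_{\rm nc}(v)\le\Psi_{\rm bd}(v)\,.
\]
The bulk formula follows in the same way from Theorem \ref{thm approx}(b). There one first replaces $K$ by $K\setminus E^\one$, which is $\H^n$-finite when $\F_{\rm bk}(K,E)<\infty$.

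If $E\in\E_{\rm nc}$, then $(\Om\cap\pa E,E)\in\K$. So the infima of $\F_{\rm bd}$ over the admissible pairs of $\K$ and of $\K_{\rm B}$ both equal $\psi(v)$, and generalized minimizers attain them. Conversely, Theorem \ref{thm approx}(a), applied to a minimizer in $\K$, yields the minimizing sequence required of a generalized minimizer.
\end{proof}

\subsection{Proof of Theorem \ref{thm tree}}
The tree dual to a two-sided hypersurface is a classical construction in topology. See \cite{Serre} for group actions on trees and \cite{GS} for variational problems with such targets. Covering spaces have been used to model dry films in \cite{Br,ABP,Tis}.

\begin{proof}
\noindent{\it Step one}: We show that if $F\in\E_{\rm sm}$ has $\C$-spanning boundary, then there is a layered film $u$ with $E_u=F$ and $\mu_u=\H^n\mres(\Om\cap\pa F)$.

Form a graph $\T$ whose vertices are the components of $\tOm\setminus\pp^{-1}(\pa F)$, those over $F$ being wet, and whose edges are the components of $\pp^{-1}(\pa F)$. Each edge joins one wet and one dry vertex, and $\T$ is connected. A cycle in $\T$ would give a loop in $\tOm$ that crosses a properly embedded hypersurface exactly once, transversally. This is impossible in a simply connected manifold, so $\T$ is a tree.

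Suppose that $g\in G_\C$ fixes a vertex. A path from $x$ to $gx$ in that component projects to a loop in $\Om\setminus\pa F$. As $n\ge2$, it can be perturbed to an embedded loop, which belongs to $\C$, a contradiction. So $\T$ is a $\C$-tree. Let $u(x)$ be the component containing $x$. Then $A_e$ is one side of the hypersurface $e$, and the claim follows.

\medskip
\noindent{\it Step two}: We prove ``$\le$'' in \eqref{tree formula}. Let $u$ be a layered film with $E_u=E$, and regard $\T$ as a metric tree with unit edges and distance $d$. Then
\begin{equation}\label{cut}
d(u(x),u(y))=\sum_e|1_{A_e}(x)-1_{A_e}(y)|\,.
\end{equation}
Balls of $\Om$ lift isometrically to $\tOm$. So the operator $M$ from Lemma \ref{lem smooth} acts on functions on $\tOm$, and commutes with $G$. The function
\[
\sigma_k(x)=\int\rho_k(z)\,d(u(x-z),u(x))\,dz
\]
is $G$-invariant, and we regard it as a function on $\spt\phi_k\subset\Om$. Apply the Poincar\'e inequality and the translation estimate for $BV$ functions to each term of \eqref{cut}. This shows that $d(u(\cdot),o)$ is locally integrable for any vertex $o$, and that $\sigma_k\to0$ in $L^1(\spt\phi_k)$ as the radius of $\rho_k$ tends to zero. Given $\delta>0$, we can thus choose the radii so that
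\begin{equation}\label{radii}
\sum_k\int_\Om(\phi_k+|\nabla\phi_k|)\,\sigma_k\le\delta\,,\qquad\sum_k\int_\Om\phi_k\,(\rho_k*\mu_u)\le\mu_u(\Om)+\delta\,.
\end{equation}

A probability measure $m$ on the vertices, with finite first moment, has a barycenter $b(m)\in\T$. This is the unique minimizer of $z\mapsto\int(d(z,w)^2-d(o,w)^2)\,dm(w)$, and $b$ is $1$-Lipschitz for the Wasserstein distance $W_1$ \cite[Proposition 4.3, Theorem 6.3]{Sturm}. Up to a constant, a $1$-Lipschitz function on the vertices has the form $\sum_ec_e(1_{H_e}-1_{H_e}(o))$ with $|c_e|\le1$. Kantorovich duality therefore gives $W_1(m,m')\le\sum_e|m(H_e)-m'(H_e)|$.

Define $m_x(H)=M1_{u^{-1}(H)}(x)$ and $U(x)=b(m_x)$. The map $U:\tOm\to\T$ is equivariant. It is locally Lipschitz, because $M$ has a smooth kernel and $d(u(\cdot),o)$ is locally integrable. Moreover,
\begin{equation}\label{U}
d(U(x),U(y))\le\sum_e|M1_{A_e}(x)-M1_{A_e}(y)|\,,\qquad d(U,u)\le\sum_k\phi_k\sigma_k\quad\text{a.e.}
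\end{equation}
The distance from $U$ to the set of dry vertices descends to a locally Lipschitz function $\zeta:\Om\to[0,1]$. By \eqref{U}, \eqref{grad M} and \eqref{cut}, almost everywhere
\[
|\nabla\zeta|\le\sum_e|\nabla M1_{A_e}|\le\sum_k\big(\phi_k\,(\rho_k*\mu_u)+|\nabla\phi_k|\,\sigma_k\big)\,,\qquad|\zeta-1_E|\le\sum_k\phi_k\sigma_k\,.
\]
So \eqref{radii} gives $\int_\Om|\nabla\zeta|\le\mu_u(\Om)+2\delta$ and $\int_\Om|\zeta-1_E|\le\delta$.

The function $\zeta$ is smooth on $\{0<\zeta<1\}$. Indeed, let $s_e$ be the signed distance from the dry endpoint of $e$, positive on $e$ and on its wet side. For $z\in e$ we have $d(z,w)=|s_e(z)-s_e(w)|$. Hence, on the open set where $U$ lies in the interior of $e$, minimality of the barycenter gives $\zeta\circ\pp=s_e\circ U=M(s_e\circ u)$.

We may therefore choose a regular value $t$ satisfying \eqref{level} with $F=E$. We claim that $\{\zeta=t\}$ is $\C$-spanning. A loop of $\C$ missing it would lift to a path from some $x$ to $gx$, with $g\in G_\C$. Remove from $\T$ the point of each edge at distance $t$ from its dry endpoint. The image of the path under $U$ lies in one component of what is left, and each component contains exactly one vertex. Since $U(gx)=gU(x)$, this vertex is fixed by $g$, a contradiction.

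Letting $\delta\to0$, the sets $\{\zeta>t\}$ prove ``$\le$''. As $\Om$ is connected, $P(E;\Om)>0$, so their volume can be restored as in step five above.

\medskip
\noindent{\it Step three}: Let $\{E_j\}_j$ be as in \eqref{tree formula}, with $\H^n(\Om\cap\pa E_j)\to\alpha<\infty$. We construct a layered film $u$ with $E_u=E$ and $\mu_u(\Om)\le\alpha$. Applied to a diagonal sequence realizing the infimum, this proves ``$\ge$'' and shows that the minimum is attained.

Let $u_j:\tOm\to\T_j$ be given by step one, and fix a non-principal ultrafilter on $\mathbb N$. Below, limits and the words ``most $j$'' refer to it. Let $\T^*$ be the ultraproduct of the $\T_j$. Its vertices $[w_j]$ and edges $[e_j]$ are sequences of vertices and edges, identified when they agree for most $j$. It is a colored graph without cycles on which $G$ acts, and no element of $G_\C$ fixes a vertex.

We have $\sum_w|D1_{\{u_j=w\}}|=2\sum_e|D1_{A_e}|$ for each $j$. By $BV$ compactness, for each vertex $w=[w_j]$ the sets $\{u_j=w_j\}$ thus have a limit $P_w$ in $L^1_{\rm loc}(\tOm)$. Up to null sets, the $P_w$ are pairwise disjoint and $gP_w=P_{gw}$. Hence $\mathsf V=\{w:|P_w|>0\}$ is countable and $G$-invariant.

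The sets $P_w$, $w\in\mathsf V$, cover almost all of $\tOm$. To see this, fix a small ball $B$, and let $a_{j,1}\ge a_{j,2}\ge\dots$ be the volumes of the sets $B\cap\{u_j=w\}$. By the relative isoperimetric inequality, $\sum_{i\ge2}a_{j,i}^{n/(n+1)}\le C$ uniformly in $j$. Since $a_{j,i}\le|B|/i$, we get $\sum_{i>k}a_{j,i}\le Ck^{-1/(n+1)}$. So the limits of the $k$ largest sets cover $B$ up to volume $Ck^{-1/(n+1)}$, and $k$ is arbitrary.

Any two vertices $w,w'\in\mathsf V$ are joined by a finite path in $\T^*$. Indeed, let $D\cc\tOm$ be a connected smooth open set that meets $P_w$ and $P_{w'}$ in positive measure. By the Poincar\'e inequality in $D$, there is $c>0$ such that, for most $j$, every edge $e$ between $w_j$ and $w_j'$ satisfies $P(A_e;D)\ge c$. So the number of these edges is bounded for most $j$.

The union of the paths joining vertices of $\mathsf V$ is therefore a $\C$-tree $\T$. Define $u=w$ on $P_w$. This map is equivariant, and $E_u=E$ up to a null set. If $e=[e_j]$ is an edge of $\T$ and $w\in\mathsf V$, then $w\in H_e$ exactly when $w_j\in H_{e_j}$ for most $j$. Hence $A_e=\lim_jA_{e_j}$. Finitely many distinct edges of $\T$ are represented by distinct edges of $\T_j$ for most $j$. Lower semicontinuity then gives
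\[
\sum_{e\in\T}\int\varphi\,d|D1_{A_e}|\le\lim_j\sum_{e\in\T_j}\int\varphi\,d|D1_{A_e}|\qquad\forall\varphi\in C_c(\tOm),\ \varphi\ge0\,.
\]
Using a partition of unity on $\Om$, we conclude that $\mu_u(\Om)\le\alpha$.

The formula for $\psi_{\rm sm}(v)$ follows from steps one and two.
\end{proof}

\subsection{Proof of Theorem \ref{thm gap}}
We use two facts from \cite{Serre}. An automorphism of a tree that fixes no vertex and inverts no edge translates a line, its axis, by some $\tau\ge1$, and its $k$-th power moves every vertex by at least $|k|\tau$. A group acting freely and without inversions on a tree is free.

\begin{proof}
(a) Let $g$ generate $G$. Let $E\in\E_{\rm sm}$ have $\C$-spanning boundary, and let $\T$ be its tree from step one of the previous proof. The generator $g$ fixes no vertex, since otherwise the elements of $G_\C$ would. As $g$ preserves colors, it translates an axis by an even number $\tau\ge2$.

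Two consecutive edges of the axis lie in different $G$-orbits, so they project to distinct components $\Sigma_1,\Sigma_2$ of $\Om\cap\pa E$. If $e$ is either of these edges and $x\in\tOm$, then $g^mx$ and $g^{-m}x$ lie on opposite sides of the hypersurface $e$ for large $m$. So every non-contractible loop meets both $\Sigma_1$ and $\Sigma_2$. These hypersurfaces are orientable, and hence $\H^n(\Om\cap\pa E)\ge2\ell_{\rm or}$. We also record that
\begin{equation}\label{count}
\text{an embedded loop representing $g^k$ meets $\pa E$ in at least $2|k|$ points.}
\end{equation}
Indeed, if there are finitely many such points, a lift joins a vertex $w$ to $g^kw$ and crosses at most one edge at each of them.

Conversely, let $\Sigma$ be a competitor for $\ell_{\rm or}$ with finite area and unit normal $\nu$, and let $\e>0$. By a partition of unity, there is a smooth $\theta>0$ on $\Sigma$ with $\theta+|\nabla\theta|$ below any prescribed positive continuous function. For a suitable such $\theta$, the sets
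\[
\{x+t\nu(x):\ x\in\Sigma,\ 0<t<s\,\theta(x)\}\,,\qquad0<s\le1\,,
\]
are smooth, have finite volume, and have boundary area at most $2\H^n(\Sigma)+\e$ in $\Om$. Their boundaries contain $\Sigma$, and their volumes take all small positive values. Thus $\limsup_{v\to0}\psi_{\rm sm}(v)\le2\ell_{\rm or}$.

\medskip
\noindent(b) In cylindrical coordinates $(\varrho,\vartheta,z)$, put $\xi=(\varrho-1)+iz$. For $0<a\le1/10$, the M\"obius band
\[
S_a=\{\xi=s\,e^{i\vartheta/2}:\ |s|\le a,\ 0\le\vartheta\le2\pi\}
\]
has area at most $5\pi a$. Its boundary $\Gamma$ is a $(2,1)$ torus curve, hence unknotted. Let $\wire\subset\{|\xi|<2a\}$ be a closed tubular neighborhood of $\Gamma$. The linking number identifies $\pi_1(\Om)$ with $\mathbb Z$, and a Seifert surface shows that $\ell_{\rm or}<\infty$.

A loop disjoint from $S_a$ has even linking number with $\Gamma$, so $\Om\cap S_a$ is $\C$-spanning. Adding a distant ball of volume $v$ gives $\Psi_{\rm bd}(v)\le10\pi a+(36\pi v^2)^{1/3}$. We choose $a$ with $10\pi a\le\delta$.

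Now let $E\in\E_{\rm sm}$ have $\C$-spanning boundary. Consider the map
\[
(\vartheta,\xi)\mapsto(1-|\xi|)(\cos\vartheta,\sin\vartheta)\qquad\text{on }\{2a<|\xi|<1\}\,.
\]
It is locally $1$-Lipschitz because $\varrho\ge1-|\xi|$, and its image is a punctured disk of radius $1-2a$. Its fibers are circles with linking number $\pm2$. By \eqref{count}, each fiber contains at least four points of $\pa E$. The area formula gives $\H^2(\Om\cap\pa E)\ge4\pi(1-2a)^2>8$.

\medskip
\noindent(c) Let $B$ be a ball containing $\wire$, and take a smooth triangulation of $\cl(B\setminus\wire)$. A loop in $\Om$ that misses the $2$-skeleton lies in an open simplex or outside $\cl B$, so it is contractible. Hence $\ell<\infty$. On the other hand, $G_\C=G\setminus\{1\}$. A smooth set with spanning boundary would make $G$ act freely on a tree, so $G$ would be free. Having abelianization $\mathbb Z$, it would be cyclic, whereas the trefoil group is not abelian.
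\end{proof}

\subsection{Proof of Theorem \ref{thm loss}}
\begin{proof}
By Theorem \ref{thm equiv}, a minimizing sequence for $\psi(v)$ is minimizing for $\psi_{\rm bd}(v)$. So Theorem \ref{thm Nov} applies in all cases, and it suffices to show that $|E|=v$. Suppose that $w=v-|E|>0$.

We use the following setup. Let $\mathbf B$ be a closed ball and $p\in\pa\mathbf B$. Let $B^0$ be the ball of volume $w$ externally tangent to $\mathbf B$ at $p$, and let $B^t$ be its translate by a small distance $t$ toward the center of $\mathbf B$. For small $m\in\R$, the flow of a vector field supported near the far pole of $B^t$, away from $\mathbf B$, changes the volume of $B^t$ by $m$ and its perimeter by at most $C|m|$. Call the resulting set $B^{t,m}$.

\medskip
\noindent{\it Step one}: We treat the bulk problem. Let $A=E^\one\cup\wire$. If $|A|=0$, then $K$ is $\C$-spanning, so $\H^n(K)>0$. For a ball $B$ of volume $v$ with $\H^n(K\cap B)>0$, the pair $(K\cup(\Om\cap\pa B),\Om\cap B)$ has energy at most $2\H^n(K\setminus B)+I(v)$. This contradicts \eqref{splitting}.

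If $|A|>0$, let $\mathbf B$ be the smallest closed ball centered at the origin that contains the support of the measure $1_A\,dx$, and let $p\in\pa\mathbf B$ belong to this support. Then $m(t)=|B^t\cap A|$ is positive for small $t>0$, and tends to zero with $t$. The pair
\[
\big(K\cup(\Om\cap\pa B^{t,m(t)}),\ E\cup(\Om\cap B^{t,m(t)})\big)
\]
is admissible for $\Psi_{\rm bk}(v)$, with energy at most $\F_{\rm bk}(K,E)+I(w)-\H^n(A\cap\pa B^t)+Cm(t)$. By \eqref{splitting}, $\H^n(A\cap\pa B^t)\le Cm(t)$. The spheres $\pa B^s$, $0\le s\le t$, sweep out $B^t\setminus B^0$ with normal speed at most one, so
\[
m(t)\le\int_0^t\H^n(A\cap\pa B^s)\,ds\le C\int_0^tm(s)\,ds\,.
\]
Gr\"onwall's lemma gives $m=0$, a contradiction.

\medskip
\noindent{\it Step two}: We turn to the boundary problem. By the monotonicity formula, $K$ is $\H^n$-equivalent to the support of $V$ in $\Om$. So we may assume that they coincide, and then $K\cup\wire$ is compact. Let $\mathbf B$ be the smallest closed ball centered at the origin that contains $K\cup\wire$, and let $p\in(K\cup\wire)\cap\pa\mathbf B$. Since $1_E$ is a.e.\ constant outside $\mathbf B$, we may assume that $E\subset\mathbf B$.

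Suppose first that $p\in\wire$. Then $\wire$ contains a closed ball internally tangent to $\mathbf B$ at $p$. Hence, for some $c>0$ and small $t$,
\[
\H^n(\wire\cap\pa B^t)\ge c\,t^{n/2}\,,\qquad m:=|B^t\cap\wire|+2|B^t\cap E|\le2|B^t\cap\mathbf B|\le Ct^{1+n/2}\,.
\]
The pair $(K\cup(\Om\cap\pa B^{t,m}),\,E\Delta(\Om\cap B^{t,m}))$ is admissible for $\Psi_{\rm bd}(v)$. Its energy is at most
\[
\F_{\rm bd}(K,E)+\H^n(\Om\cap\pa B^{t,m})\le\F_{\rm bd}(K,E)+I(w)-c\,t^{n/2}+Ct^{1+n/2}\,,
\]
which contradicts \eqref{splitting} for small $t$.

\medskip
\noindent{\it Step three}: It remains to consider $p\in K\subset\Om$. Then $B=B^0$ is compactly contained in $\Om$. Choose coordinates $x=(x',x_{n+1})$ with $p=0$ and $\mathbf B\subset\{x_{n+1}\le0\}$. Near $0$, the sphere $\pa B$ is the graph of a function $\beta\ge0$.

Every tangent cone to $V$ at $0$ is stationary and lies in a half-space, so it is supported in $\{x_{n+1}=0\}$ \cite[36.5, 36.6]{Simon}. By monotonicity, the supports of the blow-ups converge locally in Hausdorff distance. Thus, given a small $\eta>0$, for all small $r$ we have $B_{4r}(0)\cc\Om$ and
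\begin{equation}\label{flat}
K\cap B_{4r}(0)\subset\{-\eta r<x_{n+1}\le0\}\,,\qquad\|V\|(B_r(0))\ge\tfrac12\omega_nr^n\,,
\end{equation}
as well as $\beta\le\eta r$ and $|\nabla\beta|\le1$ on $\{|x'|\le2r\}$.

Let $\chi$ be a smooth cutoff with $\chi=1$ for $|x'|\le r$, $\chi=0$ for $|x'|\ge(1+\eta)r$, and $|\nabla\chi|\le2/(\eta r)$. Fix $\kappa\in C_c^\infty((-2,2);[0,1])$ with $\kappa=1$ on $[-1,1]$. For small $\eta$,
\[
f(x)=x-3\eta r\,\chi(x')\,\kappa(x_{n+1}/r)\,e_{n+1}
\]
is a diffeomorphism supported in $B_{4r}(0)$. The set $U=f(B)$ is obtained from $B$ by lowering the graph of $\beta$ to that of $\beta-3\eta r\chi$. By \eqref{flat}, it contains $K\cap B_r(0)$. Let $\Gamma_0$ be the graph of $\beta$ over $\{|x'|<r\}$, and let $\Gamma=f(\Gamma_0)$.

We claim that $\Sigma=(K\setminus U)\cup(\pa U\setminus\Gamma)$ is $\C$-spanning; this is a variant of the cup competitor of \cite{DGM}. The map $f$ sends the convex hull of $\Gamma_0$ into $B_{4r}(0)\cap\{x_{n+1}\le-2\eta r\}$. By \eqref{flat}, this convex hull is disjoint from the closed spanning set $f^{-1}(K)$. Let $q$ be a point in its interior. Let $\Pi$ be the radial projection from $q$ of $B\setminus\{q\}$ onto $\pa B$, extended by the identity. Then
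\[
\Pi(f^{-1}(K))\subset(f^{-1}(K)\setminus B)\cup(\pa B\setminus\Gamma_0)=f^{-1}(\Sigma)\,.
\]
If $\theta$ is smooth, positive in $B$ and zero elsewhere, the flow of $\theta(x)(x-q)$ converges to $\Pi$ uniformly on $f^{-1}(K)$ as time tends to infinity. The claim follows from Lemma \ref{lem deform}.

Set $E'=E\cup U$ and $K'=\Sigma\cup(\Om\cap\pa^*E')$. This pair agrees with $(K,E)$ outside $\cl U$ and has no energy in $U$. The lowered graph over $\{r\le|x'|\le(1+\eta)r\}$ has slope at most $7$, so it contributes at most $C(n)\eta r^n$. The rest of $\pa U$ has area at most $I(w)$, since $\Gamma$ is a translate of $\Gamma_0$. It is counted at most once: $K'\cap\Gamma\subset\pa^*E'$ by construction, and the unmodified part of $\pa B$ lies outside $\mathbf B$, hence in $\pa^*E'$.

Finally, $0\le|E'|-v\le|B_{4r}(0)|$. We remove this excess by the flow near the far pole of $B$, which preserves the spanning condition. By \eqref{flat},
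\[
\Psi_{\rm bd}(v)\le\F_{\rm bd}(K,E)+I(w)-\tfrac12\omega_nr^n+C(n)\,\eta\,r^n+Cr^{n+1}\,.
\]
Choosing first $\eta$ and then $r$ small contradicts \eqref{splitting}.

Hence $|E|=v$. The local convergence $E_j\to E$ is then convergence in $L^1(\R^{n+1})$, and $(K,E)$ is a minimizer by \eqref{splitting}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABP} S. Amato, G. Bellettini, and M. Paolini. Constrained $BV$ functions on covering spaces for minimal networks and Plateau's type problems. {\it Adv. Calc. Var.} 10, 2017.

\bibitem{AFP} L. Ambrosio, N. Fusco, and D. Pallara. {\it Functions of bounded variation and free discontinuity problems}. Oxford University Press, 2000.

\bibitem{Br} K. Brakke. Soap films and covering spaces. {\it J. Geom. Anal.} 5, 1995.

\bibitem{DGM} C. De Lellis, F. Ghiraldin, and F. Maggi. A direct approach to Plateau's problem. {\it J. Eur. Math. Soc.} 19, 2017.

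\bibitem{GS} M. Gromov and R. Schoen. Harmonic maps into singular spaces and $p$-adic superrigidity for lattices in groups of rank one. {\it Publ. Math. IH\'ES} 76, 1992.

\bibitem{HP} J. Harrison and H. Pugh. Existence and soap film regularity of solutions to Plateau's problem. {\it Adv. Calc. Var.} 9, 2016.

\bibitem{KMS1} D. King, F. Maggi, and S. Stuvard. Plateau's problem as a singular limit of capillarity problems. {\it Comm. Pure Appl. Math.} 75:895--969, 2022.

\bibitem{KMS2} D. King, F. Maggi, and S. Stuvard. Collapsing and the convex hull property in a soap film capillarity model. arXiv:2002.06273.

\bibitem{KMS3} D. King, F. Maggi, and S. Stuvard. Smoothness of collapsed regions in a capillarity model for soap films. arXiv:2007.14868.

\bibitem{Mag} F. Maggi. {\it Sets of finite perimeter and geometric variational problems}. Cambridge University Press, 2012.

\bibitem{MNR1} F. Maggi, M. Novack, and D. Restrepo. Plateau borders in soap films and Gauss' capillarity theory. arXiv:2310.20169.

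\bibitem{MNR3} F. Maggi, M. Novack, and D. Restrepo. Wetting theorems in capillarity theory. arXiv:2610.19116.

\bibitem{Nov} M. Novack. On the relaxation of Gauss's capillarity theory under spanning conditions. {\it J. Geom. Anal.}, 2024. arXiv:2311.05603.

\bibitem{Serre} J.-P. Serre. {\it Trees}. Springer, 1980.

\bibitem{Simon} L. Simon. {\it Lectures on geometric measure theory}. Australian National University, 1983.

\bibitem{Sturm} K.-T. Sturm. Probability measures on metric spaces of nonpositive curvature. {\it Contemp. Math.} 338, 2003.

\bibitem{Tis} J. Tissot. Plateau's problem via covering spaces. arXiv:2607.23703.

\bibitem{Wel} J. Wellington. Isoperimetric clusters with a liquid phase. arXiv:2609.32145.

\end{thebibliography}
\end{document}
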